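\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\xX}{\mathcal{X}}
\newcommand{\yY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\un}{u^{(n)}}
\newcommand{\yn}{y^{(n)}}
\newcommand{\ini}{\mathrm{ini}}
\newcommand{\noi}{\mathrm{noi}}
\newcommand{\Lr}{L_\omega^\rho L_x^2}
\newcommand{\LX}{L_\omega^\rho\xX(0,1)}

\begin{document}

\title{A short proof of the Wong-Zakai theorem for the stochastic mass-critical NLS}
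\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Wong-Zakai theorem of Fan and Xu for the defocusing stochastic mass-critical nonlinear Schr\"odinger equation (NLS) on $\R$. Pulling the solution back by the deterministic nonlinear flow turns the equation into a stochastic differential equation in $L^2$ with bounded Lipschitz coefficients, to which the classical Wong-Zakai argument applies. A dyadic decomposition in time then recovers the Strichartz norm. The proof needs no spatial decay of the noise, and it also gives uniqueness of the solution.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Statement of the result}

This article concerns the defocusing quintic Schr\"odinger equation on $\R$ with a real-valued Stratonovich noise,
\begin{equation}\label{eq:snls}
i\partial_t u+\Delta u=|u|^4u+u\circ\dot W,\qquad u(0)=f.
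\end{equation}

\begin{assumption}\label{as:main}
The filtered probability space $(\Omega,\fF,(\fF_t),\mathbb P)$ satisfies the usual conditions, and
\[
W(t,x)=\sum_{k\in\mathbb N}B_k(t)V_k(x),
\]
where the $B_k$ are independent standard $(\fF_t)$-Brownian motions and the $V_k$ are real-valued. The datum $f$ is $\fF_0$-measurable. With $\Lambda_k:=\|V_k\|_{L_x^\infty}$, we have
\[
\|f\|_{L_\omega^\infty L_x^2}\le\Lambda_\ini<\infty,\qquad \sum_k\Lambda_k\le\Lambda_\noi<\infty .
\]
\end{assumption}

Take deterministic partitions $\pi^{(n)}=\{0=t_0^{(n)}<\dots<t_n^{(n)}=1\}$ whose mesh $\|\pi^{(n)}\|$ tends to $0$. Denote by $B_k^{(n)}$ and $W^{(n)}$ the piecewise linear interpolations of $B_k$ and $W$ along $\pi^{(n)}$. The Wong-Zakai approximation of \eqref{eq:snls} is the random PDE
\begin{equation}\label{eq:un}
i\partial_t\un+\Delta\un=|\un|^4\un+\un\dot W^{(n)},\qquad \un(0)=f.
\end{equation}
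For a time interval $I$, set
\[
\xX_1(I)=L_t^\infty(I,L_x^2),\qquad \xX_2(I)=L_t^5(I,L_x^{10}),\qquad \xX(I)=\xX_1(I)\cap\xX_2(I),
\]
the last space being normed by the sum of the two norms.

\begin{thm}\label{th:main}
Under Assumption~\ref{as:main}, let $u$ and $\un$ solve \eqref{eq:snls} and \eqref{eq:un}. Then for every $\rho\in[1,\infty)$, we have $\sup_n\E\|\un\|_{\xX(0,1)}^\rho<\infty$ and
\[
\lim_{n\to\infty}\E\|\un-u\|_{\xX(0,1)}^\rho=0 .
\]
\end{thm}

Fan and Xu \cite{FX_WZ} proved this for the solution $u$ constructed in \cite{FX_GWP,FX_sub}, assuming in addition that $\sum_k\|V_k\|_{L_x^1}<\infty$. Our purpose is to give a simpler proof. Its only deep input is Dodson's theorem on the deterministic equation, on which \cite{FX_WZ} also rests. No estimate from \cite{FX_WZ,FX_GWP,FX_sub} is used.

\subsection{Review of the notion of solution to (\ref{eq:snls})}

Write $\nN(v)=|v|^4v$ and $\V^2=\sum_kV_k^2$. A \emph{solution} to \eqref{eq:snls} is an adapted process $u$, with paths almost surely in $C([0,1],L_x^2)\cap\xX_2(0,1)$, that satisfies the Duhamel formula in It\^o form,
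\begin{equation}\label{eq:duhamel}
e^{-it\Delta}u(t)=f-\int_0^te^{-is\Delta}\Big(i\nN(u)+\frac12\V^2u\Big)\dd s-i\sum_k\int_0^te^{-is\Delta}(V_ku)\dd B_k(s).
\end{equation}
Solutions to \eqref{eq:un} are taken in the same path space, and satisfy the ordinary Duhamel formula for almost every $\omega$.

The process constructed in \cite{FX_GWP,FX_sub} is adapted, belongs to $\LX$ and satisfies \eqref{eq:duhamel}, whose right side provides a version that is continuous in $L_x^2$. It is therefore a solution in the above sense, and Theorem~\ref{th:main} contains the main theorem of \cite{FX_WZ}.

\begin{remark}
Theorem~\ref{th:main} applies to every solution, so \eqref{eq:snls} has at most one. Uniqueness in a prescribed function space was left open in \cite[Section~1.2]{FX_WZ}. The method also gives the existence of $u$ and $\un$; see Appendix~\ref{sec:existence}.
\end{remark}

\subsection{Background}

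\subsubsection{Mass-critical NLS}

Consider the deterministic equation
\begin{equation}\label{eq:nls}
i\partial_tv+\Delta v=|v|^4v,\qquad v(0)=g\in L_x^2(\R).
\end{equation}
Local existence, conservation of the mass $\|v(t)\|_{L_x^2}$, and uniqueness in $C(I,L_x^2)\cap\xX_2(I)$ on any interval $I\ni0$ are classical \cite{Cazenave}. The global theory is due to Dodson \cite{Dodson}.

\begin{thm}[Dodson]\label{th:Dodson}
For every $g\in L_x^2(\R)$, the solution $v(t)=\Phi_tg$ to \eqref{eq:nls} is global. Moreover, $\|v\|_{\xX(\R)}$ is bounded uniformly for $g$ in bounded subsets of $L_x^2$.
\end{thm}

Thus $(\Phi_t)_{t\in\R}$ is a group of nonlinear maps of $L_x^2$ that preserve the norm.

\subsubsection{Well-posedness of stochastic NLS}

Mass-subcritical equations with multiplicative noise were solved by de Bouard and Debussche \cite{dBD}, who truncate the nonlinearity, and by Barbu, R\"ockner and Zhang \cite{BRZ}, who remove the noise by a gauge transformation. Fan and Xu \cite{FX_GWP,FX_sub} carried the first method to \eqref{eq:snls}. Zhang \cite{Zhang} carried the second to the mass-critical equation in all dimensions, and obtained existence, uniqueness and a support theorem for smooth, asymptotically flat noise. Both approaches bring in Dodson's theorem through stability estimates on random time intervals.

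\subsubsection{Wong-Zakai convergence}

For SDEs, the convergence of polygonal approximations goes back to \cite{WZ,SV}. Nakayama \cite{Nakayama} treated semilinear equations in Hilbert spaces with bounded regular coefficients, and Nakayama and Tappe \cite{NT} obtained rates by comparison with an Euler scheme. These results do not cover \eqref{eq:snls}, since $\nN$ does not map $L_x^2$ to itself.

The only earlier proof for \eqref{eq:snls} that we know of is the one in \cite{FX_WZ}. It has three stages. Uniform moment bounds are obtained from maximal estimates and a random partition of the time interval. A stability theorem for the truncated equations then reduces the problem to $H^1$ data and smooth noise. Finally, convergence is proved for the truncated equations using persistence of regularity. Each stage has its own bootstrap argument.

\subsection{Sketch of proof of the main theorem}

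We replace these stages by a change of unknown, which removes the Laplacian and the nonlinearity together:
\[
y(t):=\Phi_{-t}\big(u(t)\big),\qquad \yn(t):=\Phi_{-t}\big(\un(t)\big).
\]
From now on $L_x^2$ is a \emph{real} Hilbert space, with norm $\|\cdot\|$ and inner product $\langle g,h\rangle=\operatorname{Re}\int g\bar h$. Its closed ball of radius $\Lambda_\ini$ is denoted by $\bB$, and $D$ is the Fr\'echet derivative. Let $\yY$ be the Banach space of those $v\in\xX(\R)$ that are continuous with values in $L_x^2$. The first step is to upgrade Dodson's bound to all derivatives of the flow.

\begin{prop}\label{pr:flow}
The map $g\mapsto(\Phi_tg)_{t\in\R}$ is $C^\infty$ from $L_x^2$ to $\yY$, and each of its derivatives is bounded on bounded sets.
\end{prop}

In particular, $D^p\Phi_t(g)[h_1,\dots,h_p]$ is jointly continuous in $(t,g,h_1,\dots,h_p)$. For $z\in L_x^2$, define
\begin{equation}\label{eq:G}
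G_k(t,z):=D\Phi_{-t}(\Phi_tz)[-iV_k\Phi_tz],\qquad b(t,z):=\frac12\sum_kDG_k(t,z)G_k(t,z).
\end{equation}
By the chain rule, $G_k(t,z)$ and $DG_k(t,z)h$ are jointly continuous in their arguments, and in operator norm
\begin{equation}\label{eq:Gbound}
\sup_{t\in\R,\ z\in\bB}\|D^pG_k(t,z)\|\lesssim\Lambda_k,\qquad p=0,1,2 .
\end{equation}
These vector fields are all that is left of the equations.

\begin{prop}\label{pr:pullback}
The processes $y$ and $\yn$ are continuous, take values in $\bB$, start from $f$, and solve
\begin{align}
\mathrm dy&=\sum_kG_k(t,y)\dd B_k+b(t,y)\dd t,\label{eq:sde}\\
\dot y^{(n)}&=\sum_kG_k(t,\yn)\,\dot B_k^{(n)}.\label{eq:ode}
\end{align}
\end{prop}

In view of \eqref{eq:Gbound}, this pair of equations can be treated as in finite dimensions.

\begin{prop}\label{pr:WZ}
Let $\rho\ge2$. There is a constant $K$, independent of $n$, such that both $z=y$ and $z=\yn$ satisfy
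\begin{equation}\label{eq:holder}
\|z(t)-z(s)\|_{\Lr}\le K|t-s|^{1/2},\qquad s,t\in[0,1].
\end{equation}
Furthermore, $\sup_{t\in[0,1]}\|\yn(t)-y(t)\|_{\Lr}\to0$ as $n\to\infty$.
\end{prop}

It remains to return to the Strichartz norm. For a path $z$ in $L_x^2$, let $\Phi z$ denote the path $t\mapsto\Phi_t(z(t))$. The next statement holds because the H\"older exponent $\frac12$ is larger than $\frac15$, the reciprocal of the time exponent of $\xX_2$.

\begin{prop}\label{pr:transfer}
Let $\rho\ge5$, and let $z,\tilde z$ be continuous $\bB$-valued processes that satisfy \eqref{eq:holder}. Then for every integer $m\ge0$,
\[
\|\Phi z-\Phi\tilde z\|_{\LX}\lesssim K2^{-3m/10}+2^{m/5}\sup_{t\in[0,1]}\|z(t)-\tilde z(t)\|_{\Lr}.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume $\rho\ge5$. Since $\un=\Phi\yn$ and $u=\Phi y$, Propositions~\ref{pr:WZ} and~\ref{pr:transfer} give
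\[
\limsup_{n\to\infty}\|\un-u\|_{\LX}\lesssim K2^{-3m/10}
\]
for every $m$, which proves the convergence. The uniform bound is the case $z=\yn$, $\tilde z=0$, $m=0$ of Proposition~\ref{pr:transfer}.
\end{proof}

\begin{remark}
Each step has a known model. Deducing regularity of the flow from space-time bounds is standard; see \cite{CG} and \cite[Section~11]{Pausader}. The change of unknown is the nonlinear variation of constants of Alekseev and Gr\"obner; see \cite{JLP,HHJM} for Banach space and stochastic versions. Proposition~\ref{pr:WZ} is proved by the classical second order expansion, a form of which also appears in \cite{FX_WZ}, and by comparison with an Euler scheme as in \cite{NT}. Proposition~\ref{pr:transfer} is Kolmogorov's chaining argument, used as a nonlinear counterpart of the embedding $V^p\subset U^q$ ($p<q$) of \cite{KT,HHK}. What is new here, as far as we know, is the observation that these tools together reduce the critical equation to a Lipschitz SDE.
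\end{remark}

\subsection{Organization of the article}

Section~\ref{sec:prelim} records three standard facts. Propositions~\ref{pr:flow}--\ref{pr:transfer} are proved, in order, in Sections~\ref{sec:flow}--\ref{sec:transfer}. Appendix~\ref{sec:existence} is not needed for the proof of Theorem~\ref{th:main}.

\subsection*{Notations}

We drop the index $n$ from the partition points and write $I_j=[t_j,t_{j+1})$, $h_j=t_{j+1}-t_j$ and $\Delta_jB_k=B_k(t_{j+1})-B_k(t_j)$. We set $[s]=t_j$ for $s\in I_j$, and $[1]=1$. Constants implied by $\lesssim$ and $O(\cdot)$ are deterministic and depend only on $\Lambda_\ini$, $\Lambda_\noi$ and $\rho$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Strichartz estimates}

The pair $(5,10)$ is admissible in dimension one, so that (see \cite{Cazenave})
\begin{equation}\label{eq:stri}
\|e^{it\Delta}g\|_{\xX(\R)}\lesssim\|g\|,\qquad \Big\|\int_0^te^{i(t-s)\Delta}F(s)\dd s\Big\|_{\xX(\R)}\lesssim\|F\|_{L_t^1L_x^2},
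\end{equation}
and both functions on the left belong to $\yY$. On any interval $I$, H\"older's inequality gives
\begin{equation}\label{eq:five}
\|v_1\cdots v_5\|_{L_t^1(I,L_x^2)}\le\|v_1\|_{\xX_2(I)}\cdots\|v_5\|_{\xX_2(I)}.
\end{equation}

\subsection{Burkholder inequality}

Let $\rho\ge2$, let $(d_j)$ be martingale differences in $L_x^2$, and let $\sigma_k$ be progressively measurable $L_x^2$-valued processes. The Burkholder inequality in Hilbert spaces \cite{MR}, followed by Minkowski's inequality, gives
\begin{equation}\label{eq:burk}
\Big\|\sum_jd_j\Big\|_{\Lr}^2\lesssim\sum_j\|d_j\|_{\Lr}^2,\qquad
\Big\|\sum_k\int_s^t\sigma_k\dd B_k\Big\|_{\Lr}^2\lesssim\sum_k\int_s^t\|\sigma_k\|_{\Lr}^2\dd r.
\end{equation}

\subsection{Mass conservation}\label{sec:mass}

We have $\langle u,i\nN(u)\rangle=\langle u,iV_ku\rangle=0$. It\^o's formula for the squared norm of the semimartingale \eqref{eq:duhamel} therefore gives
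\[
\mathrm d\|u\|^2=\Big(-\langle u,\V^2u\rangle+\sum_k\|V_ku\|^2\Big)\dd t=0 .
\]
Likewise $\frac{\mathrm d}{\mathrm dt}\|\un\|^2=0$. Hence $u$ and $\un$ stay in $\bB$ almost surely.

\section{Smoothness of the flow -- proof of Proposition~\ref{pr:flow}}\label{sec:flow}

Consider the map
\[
T(v)(t):=v(t)+i\int_0^te^{i(t-s)\Delta}\nN(v(s))\dd s .
\]
Since $\nN(v)=v^3\bar v^2$, the bounds \eqref{eq:stri} and \eqref{eq:five} show that $T:\yY\to\yY$ is a continuous real polynomial. Writing $Sg=(e^{it\Delta}g)_{t\in\R}$, the trajectory $\Phi g$ is the unique $v\in\yY$ with $T(v)=Sg$.

We claim that $DT(v)$ is invertible for every $v\in\yY$, with a bound on the inverse that depends only on an upper bound for $\|v\|_{\xX_2(\R)}$. Given $F\in\yY$, we have to solve
\begin{equation}\label{eq:lin}
w(t)=F(t)-i\int_0^te^{i(t-s)\Delta}\big(\nN'(v)w\big)(s)\dd s,\qquad\text{where }|\nN'(v)w|\le5|v|^4|w|.
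\end{equation}
Cut $[0,\infty)$ into $L\lesssim1+\|v\|_{\xX_2(\R)}^5$ consecutive intervals $J_1,\dots,J_L$, on each of which the $\xX_2$-norm of $v$ is below a small absolute constant. By \eqref{eq:stri} and \eqref{eq:five}, the part of the integral in \eqref{eq:lin} coming from $s\in J_l$ then has $\xX$-norm at most $\frac12\|w\|_{\xX(J_l)}$. The contraction principle solves \eqref{eq:lin} uniquely on $J_1,J_2,\dots$ in turn, and gives
\[
\|w\|_{\xX(J_l)}\le2\|F\|_{\yY}+\sum_{l'<l}\|w\|_{\xX(J_{l'})},\qquad\text{hence}\qquad\|w\|_{\xX(J_l)}\le2^l\|F\|_{\yY}.
\]
Negative times are treated in the same way, and the claim follows.

By the inverse function theorem, $g\mapsto\Phi g$ is $C^\infty$, with $D\Phi(g)=DT(\Phi g)^{-1}S$. Differentiating this identity repeatedly expresses each $D^p\Phi(g)$ as a finite sum of compositions of $DT(\Phi g)^{-1}$, derivatives of $T$ at $\Phi g$, and $S$. By Theorem~\ref{th:Dodson}, all of these are bounded when $g$ ranges over a bounded set. \qed

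\section{Equations for $y$ and $\yn$ -- proof of Proposition~\ref{pr:pullback}}\label{sec:pullback}

\subsection{An It\^o formula for the inverse flow}

Write $\Psi_t=\Phi_{-t}$ and $A(g)=i\Delta g-i\nN(g)$.

\begin{lem}\label{le:ito}
Let $w$ be an adapted process with paths in $C([0,1],\bB)\cap\xX_2(0,1)$ that solves, in the Duhamel sense,
\[
\mathrm dw=\big(A(w)+a\big)\dd t+\sum_k\sigma_k\dd B_k .
\]
Assume that $a$ and $\sigma_k$ are progressively measurable, with $\|a\|\le C$ and $\|\sigma_k\|\le C\Lambda_k$ for some constant $C$. Then
\begin{equation}\label{eq:ito}
\mathrm d\Psi_t(w)=D\Psi_t(w)\Big[a\dd t+\sum_k\sigma_k\dd B_k\Big]+\frac12\sum_kD^2\Psi_t(w)[\sigma_k,\sigma_k]\dd t .
\end{equation}
\end{lem}

\begin{proof}
Since $H^2=H^2(\R)$ is an algebra, $A:H^2\to L_x^2$ is continuous and bounded on bounded sets. For $g\in H^2$, Picard iteration solves \eqref{eq:nls} in $C_tH^2$ for a short time, so $s\mapsto\Phi_sg$ has derivative $A(g)$ in $L_x^2$ at $s=0$. Differentiating $\Psi_{t+s}(g)=\Psi_t(\Phi_{-s}g)$ at $s=0$, we get
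\begin{equation}\label{eq:dt}
\partial_t\Psi_t(g)=-D\Psi_t(g)A(g),\qquad g\in H^2 .
\end{equation}

Let $P_\eps=e^{\eps\Delta}$ with $\eps>0$. Then $z=P_\eps w$ is a bounded It\^o process in $H^2$:
\[
\mathrm dz=\alpha\dd t+\sum_k\beta_k\dd B_k,\qquad \alpha=i\Delta z-iP_\eps\nN(w)+P_\eps a,\qquad\beta_k=P_\eps\sigma_k,
\]
where $\alpha\in L_t^1H^2$ almost surely and $\|\beta_k\|_{H^2}\le C_\eps\Lambda_k$. We claim that
\begin{equation}\label{eq:ito_eps}
\mathrm d\Psi_t(z)=D\Psi_t(z)\Big[\big(\alpha-A(z)\big)\dd t+\sum_k\beta_k\dd B_k\Big]+\frac12\sum_kD^2\Psi_t(z)[\beta_k,\beta_k]\dd t .
\end{equation}
Indeed, let $Q$ be an orthogonal projection of finite rank in $H^2$, and let $\varphi\in L_x^2$. By Proposition~\ref{pr:flow} and \eqref{eq:dt}, the function $\langle\Psi_t(g),\varphi\rangle$ is $C^{1,2}$ on $\R\times QH^2$. The finite dimensional It\^o formula thus gives \eqref{eq:ito_eps} with $(Qz,Q\alpha,Q\beta_k)$ in place of $(z,\alpha,\beta_k)$. Letting $Q$ increase to the identity proves the claim, by dominated convergence and the It\^o isometry.

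Now let $\eps\to0$. The operators $P_\eps$ are contractions on $L_x^2$ and on $L_x^{10}$, and converge strongly to the identity on both. Hence $P_\eps w\to w$ in $\xX_2(0,1)$ almost surely, and by \eqref{eq:five}
\[
\alpha-A(z)=P_\eps a+i\big(\nN(P_\eps w)-P_\eps\nN(w)\big)\longrightarrow a\quad\text{in }L_t^1L_x^2 .
\]
Also $z\to w$ and $\beta_k\to\sigma_k$ in $L_x^2$ for each $(t,\omega)$, with $z\in\bB$ and $\|\beta_k\|\le C\Lambda_k$. Since $D\Psi_t$ and $D^2\Psi_t$ are continuous and uniformly bounded on $\bB$, dominated convergence and the It\^o isometry turn \eqref{eq:ito_eps} into \eqref{eq:ito}.
\end{proof}

\subsection{Deriving the equations}

The processes $y$ and $\yn$ are continuous by Proposition~\ref{pr:flow}, and $\bB$-valued by Section~\ref{sec:mass}. For fixed $\omega$, apply Lemma~\ref{le:ito} to the deterministic path $w=\un$, with $a=-i\dot W^{(n)}\un$ and $\sigma_k=0$. This gives \eqref{eq:ode}.

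Next apply the lemma to $w=u$, with $a=-\frac12\V^2u$ and $\sigma_k=-iV_ku$. The definition \eqref{eq:G} says that
\[
G_k(t,\Psi_tg)=D\Psi_t(g)[-iV_kg],
\]
so the martingale part of \eqref{eq:ito} is that of \eqref{eq:sde}. Differentiating this identity with respect to $g$ in the direction $-iV_kg$ gives
\[
DG_k(t,\Psi_tg)\,G_k(t,\Psi_tg)=D^2\Psi_t(g)[-iV_kg,-iV_kg]+D\Psi_t(g)[-V_k^2g].
\]
Hence the drift in \eqref{eq:ito} equals $b(t,y)$, and \eqref{eq:sde} follows. \qed

\section{Convergence of $\yn$ -- proof of Proposition~\ref{pr:WZ}}\label{sec:WZ}

\subsection{Comparison with an Euler scheme}

For $s\in I_j$, define the averaged coefficients
\[
G_k^{(n)}(s,z)=\frac1{h_j}\int_{I_j}G_k(r,z)\dd r,\qquad
\Gamma_{kl}^{(n)}(s,z)=\frac1{h_j^2}\int_{I_j}\int_{t_j}^rDG_k(r,z)G_l(r',z)\dd r'\dd r,
\]
and $b^{(n)}=\sum_k\Gamma_{kk}^{(n)}$. By \eqref{eq:Gbound}, $G_k^{(n)}$ and $\Gamma_{kl}^{(n)}$ are bounded and Lipschitz in $z\in\bB$, with constants $O(\Lambda_k)$ and $O(\Lambda_k\Lambda_l)$ respectively.

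\begin{lem}\label{le:euler}
For partition points $s\le t$, we have
\[
\yn(t)-\yn(s)=\sum_k\int_s^tG_k^{(n)}\big(r,\yn([r])\big)\dd B_k(r)+\int_s^tb^{(n)}\big(r,\yn([r])\big)\dd r+R(s,t),
\]
where $\|R(s,t)\|_{\Lr}\lesssim\|\pi^{(n)}\|^{1/2}(t-s)^{1/2}$ for every $\rho\ge2$.
\end{lem}

\begin{proof}
Let $y_j=\yn(t_j)$. It is $\fF_{t_j}$-measurable, since \eqref{eq:ode} is a Lipschitz ODE whose data on $[0,t_j]$ are $\fF_{t_j}$-measurable. Put
\[
F(r,z)=\sum_kG_k(r,z)\Delta_jB_k,\qquad\xi_j=\sum_k\Lambda_k|\Delta_jB_k| .
\]
By Minkowski's inequality, $\|\xi_j\|_{L_\omega^{3\rho}}\lesssim h_j^{1/2}$. On $I_j$ the equation reads $\dot y^{(n)}=h_j^{-1}F(r,\yn)$, and $F$, $DF$, $D^2F$ are $O(\xi_j)$ on the convex set $\bB$. For $r\in I_j$ we thus have $\yn(r)-y_j=O(\xi_j)$, and consequently
\begin{align*}
\yn(r)-y_j&=\frac1{h_j}\int_{t_j}^rF(r',y_j)\dd r'+O(\xi_j^2),\\
F(r,\yn(r))&=F(r,y_j)+DF(r,y_j)\big[\yn(r)-y_j\big]+O(\xi_j^3).
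\end{align*}
These bounds hold whatever the size of $\xi_j$. Substituting the first line into the second and averaging over $r\in I_j$, we obtain
\[
y_{j+1}-y_j=\sum_kG_k^{(n)}(t_j,y_j)\Delta_jB_k+h_j\,b^{(n)}(t_j,y_j)+d_j+O(\xi_j^3),
\]
where
\[
d_j=\sum_{k,l}\Gamma_{kl}^{(n)}(t_j,y_j)\big(\Delta_jB_k\,\Delta_jB_l-\delta_{kl}h_j\big).
\]
The $d_j$ are martingale differences, and $\|d_j\|_{\Lr}\lesssim h_j$. Summing over those $j$ with $I_j\subset[s,t]$ and using \eqref{eq:burk}, we find
\[
\|R(s,t)\|_{\Lr}\lesssim\Big(\sum_jh_j^2\Big)^{1/2}+\sum_jh_j^{3/2}\lesssim\|\pi^{(n)}\|^{1/2}(t-s)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Increments and convergence}

For $y$, the bound \eqref{eq:holder} follows from \eqref{eq:sde}, \eqref{eq:Gbound} and \eqref{eq:burk}. For $\yn$ and partition points $s,t$, it follows in the same way from Lemma~\ref{le:euler}. If $s,t\in[t_j,t_{j+1}]$, then $\|\yn(t)-\yn(s)\|\lesssim\xi_j|t-s|/h_j$, so that
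\[
\|\yn(t)-\yn(s)\|_{\Lr}\lesssim h_j^{-1/2}|t-s|\le|t-s|^{1/2}.
\]
Any interval splits into at most three intervals of these two kinds, which proves \eqref{eq:holder}.

For the convergence, set $e_n(t)=\E\|\yn([t])-y([t])\|^2$ and
\[
\delta_n=\E\int_0^1\Big(\sum_k\big\|G_k^{(n)}(r,y([r]))-G_k(r,y(r))\big\|^2+\big\|b^{(n)}(r,y([r]))-b(r,y(r))\big\|^2\Big)\dd r .
\]
The paths of $y$ are continuous, and so are $G_k(t,z)$ and $DG_k(t,z)h$. Hence, almost surely and for every $r\in[0,1)$,
\[
G_k^{(n)}(r,y([r]))\to G_k(r,y(r)),\qquad\Gamma_{kk}^{(n)}(r,y([r]))\to\tfrac12DG_k(r,y(r))G_k(r,y(r)).
\]
These terms are $O(\Lambda_k)$ and $O(\Lambda_k^2)$, so $\delta_n\to0$ by dominated convergence.

Now subtract \eqref{eq:sde}, integrated over $[0,[t]]$, from the identity of Lemma~\ref{le:euler} on the same interval. The It\^o isometry and the Lipschitz bounds for $G_k^{(n)}$ and $b^{(n)}$ give
\[
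e_n(t)\lesssim\int_0^te_n(r)\dd r+\delta_n+\|\pi^{(n)}\| .
\]
By Gronwall's lemma and \eqref{eq:holder},
\[
\sup_{t\in[0,1]}\E\|\yn(t)-y(t)\|^2\lesssim\delta_n+\|\pi^{(n)}\|\longrightarrow0 .
\]
Since $\|\yn(t)-y(t)\|\le2\Lambda_\ini$, the same convergence holds for all higher moments. \qed

\section{Recovering the Strichartz norm -- proof of Proposition~\ref{pr:transfer}}\label{sec:transfer}

Proposition~\ref{pr:flow} implies that $\|\Phi g-\Phi\tilde g\|_{\xX(\R)}\lesssim\|g-\tilde g\|$ for $g,\tilde g\in\bB$. Let $\zeta,\tilde\zeta$ be $\bB$-valued processes that take constant values $\zeta_l,\tilde\zeta_l$ on each dyadic interval $[l2^{-m},(l+1)2^{-m})$, $0\le l<2^m$. We apply the Lipschitz bound on each of these intervals, adding fifth powers for $\xX_2$ and taking the maximum for $\xX_1$. This gives
\[
\|\Phi\zeta-\Phi\tilde\zeta\|_{\xX(0,1)}^5\lesssim\sum_{0\le l<2^m}\|\zeta_l-\tilde\zeta_l\|^5 .
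\]
By the triangle inequality in $L_\omega^{\rho/5}$,
\begin{equation}\label{eq:step}
\|\Phi\zeta-\Phi\tilde\zeta\|_{\LX}\lesssim2^{m/5}\sup_t\|\zeta(t)-\tilde\zeta(t)\|_{\Lr}.
\end{equation}

Let $z^{[m]}(t)=z(2^{-m}\lfloor2^mt\rfloor)$. By \eqref{eq:step} and \eqref{eq:holder},
\[
\|\Phi z^{[m+1]}-\Phi z^{[m]}\|_{\LX}\lesssim2^{m/5}\cdot K2^{-m/2}=K2^{-3m/10}.
\]
This is summable in $m$, so $\Phi z^{[m]}$ converges in $\xX(0,1)$, both almost surely and in $L_\omega^\rho$. The limit is $\Phi z$, because the continuity of $z$ gives $\Phi z^{[m]}\to\Phi z$ in $\xX_1(0,1)$. Therefore
\begin{equation}\label{eq:chain}
\|\Phi z-\Phi z^{[m]}\|_{\LX}\lesssim K2^{-3m/10}.
\end{equation}
The proposition follows from \eqref{eq:chain} for $z$ and for $\tilde z$, together with \eqref{eq:step} for $z^{[m]}$ and $\tilde z^{[m]}$. This completes the proof of Theorem~\ref{th:main}. \qed

\appendix

\section{Existence of the solutions}\label{sec:existence}

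The change of unknown can be reversed. This shows that the solutions in Theorem~\ref{th:main} exist under Assumption~\ref{as:main} alone, independently of \cite{FX_GWP,FX_sub}.

\begin{prop}
Under Assumption~\ref{as:main}, each of \eqref{eq:snls} and \eqref{eq:un} has a unique solution.
\end{prop}

\begin{proof}
The bound \eqref{eq:Gbound} holds on every ball, with a constant depending on the radius. Hence \eqref{eq:sde} and \eqref{eq:ode} have unique local solutions starting from $f$, and uniqueness for \eqref{eq:snls} and \eqref{eq:un} follows from Proposition~\ref{pr:pullback}.

Differentiating $\|\Phi_{-t}g\|^2=\|g\|^2$ in the direction $-iV_kg$ gives $\langle z,G_k(t,z)\rangle=0$ for all $z$. Differentiating this in the direction $G_k$ gives $\|G_k\|^2+\langle z,DG_k\,G_k\rangle=0$. So \eqref{eq:sde} and \eqref{eq:ode} preserve the norm, and their solutions $y$ and $\yn$ are global and $\bB$-valued.

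Define $u=\Phi y$. By \eqref{eq:burk}, $y$ satisfies \eqref{eq:holder}, so $\Phi y^{[m]}\to u$ in $\LX$ by \eqref{eq:chain}. Let $\Theta_t=e^{-it\Delta}\Phi_t$. For consecutive points $s<s'$ of $2^{-m}\mathbb Z\cap[0,1]$, the Duhamel formula for \eqref{eq:nls} gives
\[
\Theta_{s'}(y(s'))-\Theta_s(y(s))=-i\int_s^{s'}e^{-ir\Delta}\nN\big(\Phi y^{[m]}\big)\dd r+\Big(\Theta_{s'}(y(s'))-\Theta_{s'}(y(s))\Big).
\]
Expand the last bracket by It\^o's formula for the fixed smooth map $\Theta_{s'}$, which is justified by finite rank projections as in Lemma~\ref{le:ito}. Sum up to a dyadic time $t$ and let $m\to\infty$. By \eqref{eq:five}, dominated convergence and the It\^o isometry,
\begin{align*}
e^{-it\Delta}u(t)={}&f-i\int_0^te^{-ir\Delta}\nN(u)\dd r+\sum_k\int_0^tD\Theta_r(y)G_k\dd B_k\\
&+\frac12\sum_k\int_0^t\Big(D\Theta_r(y)[DG_k\,G_k]+D^2\Theta_r(y)[G_k,G_k]\Big)\dd r,
\end{align*}
with $G_k$ and $DG_k$ evaluated at $(r,y(r))$. By \eqref{eq:G}, we have $D\Theta_r(z)G_k(r,z)=-ie^{-ir\Delta}(V_k\Phi_rz)$. Differentiating this in the direction $G_k$ shows that the last integrand equals $-e^{-ir\Delta}(V_k^2u)$. Thus \eqref{eq:duhamel} holds at dyadic times, and by continuity at all times.

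For $\un=\Phi\yn$, fix $\omega$. The path $\yn$ is Lipschitz, so \eqref{eq:chain} applies to it as a deterministic process. The same computation, with the ordinary chain rule in place of It\^o's formula, gives the Duhamel formula for \eqref{eq:un}.
\end{proof}

\begin{thebibliography}{HHJM18}

\bibitem[BRZ14]{BRZ}
V.~Barbu, M.~R\"ockner and D.~Zhang.
Stochastic nonlinear Schr\"odinger equations with linear multiplicative noise: rescaling approach.
\emph{J. Nonlinear Sci.} \textbf{24} (2014).

\bibitem[Caz03]{Cazenave}
T.~Cazenave.
\emph{Semilinear Schr\"odinger equations}.
Courant Lecture Notes in Mathematics 10, American Mathematical Society, 2003.

\bibitem[CG09]{CG}
R.~Carles and I.~Gallagher.
Analyticity of the scattering operator for semilinear dispersive equations.
\emph{Comm. Math. Phys.} \textbf{286} (2009). arXiv:0801.3774.

\bibitem[dBD99]{dBD}
A.~de Bouard and A.~Debussche.
A stochastic nonlinear Schr\"odinger equation with multiplicative noise.
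\emph{Comm. Math. Phys.} \textbf{205} (1999).

\bibitem[Dod16]{Dodson}
B.~Dodson.
Global well-posedness and scattering for the defocusing, $L^2$-critical, nonlinear Schr\"odinger equation when $d=1$.
\emph{Amer. J. Math.} \textbf{138} (2016). arXiv:1010.0040.

\bibitem[FX19]{FX_sub}
C.~Fan and W.~Xu.
Subcritical approximations to stochastic defocusing mass-critical nonlinear Schr\"odinger equation on $\R$.
\emph{J. Differential Equations} \textbf{268} (2019). arXiv:1810.09407.

\bibitem[FX21a]{FX_GWP}
C.~Fan and W.~Xu.
Global well-posedness for the defocusing mass-critical stochastic nonlinear Schr\"odinger equation on $\R$ at $L^2$ regularity.
\emph{Anal. PDE} \textbf{14} (2021). arXiv:1810.07925.

\bibitem[FX21b]{FX_WZ}
C.~Fan and W.~Xu.
A Wong-Zakai theorem for the stochastic mass-critical nonlinear Schr\"odinger equation.
\emph{SIAM J. Math. Anal.} \textbf{53} (2021). arXiv:1906.06616.

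\bibitem[HHJM18]{HHJM}
A.~Hudde, M.~Hutzenthaler, A.~Jentzen and S.~Mazzonetto.
On the It\^o-Alekseev-Gr\"obner formula for stochastic differential equations.
arXiv:1812.09857.

\bibitem[HHK09]{HHK}
M.~Hadac, S.~Herr and H.~Koch.
Well-posedness and scattering for the KP-II equation in a critical space.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{26} (2009).

\bibitem[JLP18]{JLP}
A.~Jentzen, F.~Lindner and P.~Pu\v{s}nik.
On the Alekseev-Gr\"obner formula in Banach spaces.
arXiv:1810.10030.

\bibitem[KT05]{KT}
H.~Koch and D.~Tataru.
Dispersive estimates for principally normal pseudodifferential operators.
\emph{Comm. Pure Appl. Math.} \textbf{58} (2005).

\bibitem[MR16]{MR}
C.~Marinelli and M.~R\"ockner.
On the maximal inequalities of Burkholder, Davis and Gundy.
\emph{Expo. Math.} \textbf{34} (2016).

\bibitem[Nak04]{Nakayama}
T.~Nakayama.
Support theorem for mild solutions of SDE's in Hilbert spaces.
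\emph{J. Math. Sci. Univ. Tokyo} \textbf{11} (2004).

\bibitem[NT18]{NT}
T.~Nakayama and S.~Tappe.
Wong-Zakai approximations with convergence rate for stochastic partial differential equations.
\emph{Stoch. Anal. Appl.} \textbf{36} (2018). arXiv:1907.06202.

\bibitem[Pau09]{Pausader}
B.~Pausader.
The cubic fourth-order Schr\"odinger equation.
\emph{J. Funct. Anal.} \textbf{256} (2009). arXiv:0807.4916.

\bibitem[SV72]{SV}
D.~W.~Stroock and S.~R.~S.~Varadhan.
On the support of diffusion processes with applications to the strong maximum principle.
\emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.} \textbf{3} (1972).

\bibitem[WZ65]{WZ}
E.~Wong and M.~Zakai.
On the convergence of ordinary integrals to stochastic integrals.
\emph{Ann. Math. Statist.} \textbf{36} (1965).

\bibitem[Zha23]{Zhang}
D.~Zhang.
Stochastic nonlinear Schr\"odinger equations in the defocusing mass and energy critical cases.
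\emph{Ann. Appl. Probab.} \textbf{33} (2023). arXiv:1811.00167.

\end{thebibliography}

\end{document}
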